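\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\MT}{\mathrm{MT}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
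\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Finiteness of Polylogarithmic Chabauty--Kim Loci]{Finiteness of Polylogarithmic Chabauty--Kim Loci over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number fields~$K$ over which the polylogarithmic Chabauty--Kim method for $\mathbb P^1\smallsetminus\{0,1,\infty\}$ yields a finite set. The locus is finite in large depth unless $K$ has an $S$-unit of infinite order whose archimedean absolute values all equal~$1$. This covers every~$S$ when $K$ has no CM subfield, and every~$K$ when $\#S\leq 1$. If $K$ contains a CM field and $S$ is large, the locus is infinite in every depth: it contains the $p$-adic points of the unit circle. After $S_3$-symmetrisation the locus is finite for all $K$ and~$S$.
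\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field, $S$ a finite set of primes of~$K$, and $X=\mathbb P^1\smallsetminus\{0,1,\infty\}$. The set $X(\cO_{K,S})$ is finite by the Siegel--Mahler theorem, and the method introduced by Kim \cite{Kim05} locates it $p$-adically. Throughout, $p$ is an odd prime which splits completely in~$K$ and lies below no prime of~$S$. The method produces a descending sequence of subsets $X(\cO_K\otimes\Z_p)_{S,N}$ of $X(\cO_K\otimes\Z_p)$, all containing $X(\cO_{K,S})$. Kim's Conjecture \cite{BDCKW} predicts that they are eventually equal to it.

Most explicit work \cite{DCW,CDC,DC,LL,KLL} is done with the larger \emph{polylogarithmic loci} $X(\cO_K\otimes\Z_p)_{S,\PL,N}$, whose equations involve only $\log$ and $\Li_1,\dots,\Li_N$. For this to succeed the locus must be finite in some depth. Finiteness is known for totally real fields \cite{Kim12} and for imaginary quadratic fields with $\#S\le1$ \cite{LL}. Kim, Li and L\"udtke \cite{KLL} verified it for $K=\Q(\zeta_8)$, $S=\{(1-\zeta_8)\}$ and $p<200$ by solving the equations. Dogra \cite{Dog} proved finiteness over all number fields for the full loci, which does not bound the larger ones. Nor does a dimension count: there are roughly $N[K:\Q]/2$ equations in $[K:\Q]$ variables, but they might all vanish along a curve.

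We show that such curves do occur, and that they have a single source. Call $\alpha\in K^\times$ \emph{unimodular} if $|\tau(\alpha)|=1$ for every embedding $\tau\colon K\to\C$.

\begin{theorem}\label{thm:finite}
Suppose that every unimodular $S$-unit of~$K$ is a root of unity. Then the locus $X(\cO_K\otimes\Z_p)_{S,\PL,N}$ is finite for all sufficiently large~$N$.
\end{theorem}

A unimodular $\alpha$ of infinite order generates a CM field, satisfies $\alpha\bar\alpha=1$, and is not a unit. So the hypothesis fails exactly when $K$ has a CM subfield with a prime $\mathfrak l\ne\bar{\mathfrak l}$ such that $S$ contains all primes above $\mathfrak l$ and~$\bar{\mathfrak l}$. In particular the theorem applies to every~$S$ if $K$ has no CM subfield, for instance if $K$ has a real place. It applies to every~$K$ if $\#S\le1$, hence to $K=\Q(\zeta_{l^m})$ and $S=\{(1-\zeta_{l^m})\}$ for all prime powers~$l^m$ and all split~$p$. No non-vanishing of $p$-adic periods is assumed.

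For a CM field $M\subseteq K$ define the \emph{unit circle}
\[ C_M=\{z\in X(\cO_M\otimes\Z_p): z\bar z=1\}\subseteq X(\cO_K\otimes\Z_p). \]
It is a $p$-adic manifold of dimension $[M:\Q]/2$.

\begin{theorem}\label{thm:infinite}
\leavevmode
\begin{enumerate}
\item[(a)] Let $M\subseteq K$ be a CM field. There is a finite set $S_0$ of primes not dividing~$p$ such that $C_M\subseteq X(\cO_K\otimes\Z_p)_{S,\PL,N}$ for all $S\supseteq S_0$ and all~$N$.
\item[(b)] Assume the $p$-adic period conjecture \cite[Conjecture~2.2.11]{DC}. If $K$ has a unimodular $S$-unit of infinite order, then $X(\cO_K\otimes\Z_p)_{S,\PL,N}$ is infinite for all~$N$.
\end{enumerate}
\end{theorem}

Thus, unconditionally, \emph{the polylogarithmic method gives a finite set for every~$S$ if and only if $K$ has no CM subfield}. It fails for large~$S$ over every cyclotomic field other than~$\Q$. The defect is repaired by the $S_3$-symmetrisation of Corwin and Dan-Cohen \cite{CDC}, which intersects the translates of the locus under $\mathrm{Aut}(X)=S_3$.

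\begin{theorem}\label{thm:sym}
For all $K$ and~$S$ and all sufficiently large~$N$, there are only finitely many~$z$ such that both $z$ and $1-z$ lie in $X(\cO_K\otimes\Z_p)_{S,\PL,N}$. In particular, the $S_3$-symmetrised locus is finite.
\end{theorem}

So classical polylogarithms suffice to cut out a finite set over every number field. The unit circle also puts the exceptional points of \cite{KLL,LL} in context. The tuples $(\zeta,\zeta^{-1},\eta,\eta^{-1})$ found there are its torsion points, and the tuples of sixth roots of unity which survive symmetrisation are the points where it meets its image under $z\mapsto1-z$. We do not prove Kim's Conjecture, and the depth in Theorems \ref{thm:finite} and~\ref{thm:sym} is not effective.

The difficulty in the proof is that the coefficients of the equations are $p$-adic periods about which almost nothing is known. We therefore treat all depths at once. Each norm-compatible system of units in the Kummer tower $K(\mu_{p^\infty},(\cO_{K,S}^\times)^{1/p^\infty})$ gives, by global reciprocity, an equation for the generating series of the polylogarithms. In \S\ref{sec:equations} we show that these equations survive the passage from the image of the Selmer scheme to its Zariski closure. In \S\ref{sec:arcs} we differentiate them along a hypothetical curve in the locus. The polylogarithms drop out, and what remains is a relation with rational coefficients between conjugates of units. By Dirichlet's unit theorem such a relation can only come from complex conjugation. Theorem~\ref{thm:infinite} is proved in \S\ref{sec:circle}.

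Several ingredients have precedents. Kim \cite{Kim10} obtained equations from global duality, and Iwasawa theory is used to bound Selmer schemes in \cite{CK,Zeh}. Galois polylogarithms are described by measures on Kummer towers in \cite{NW}. Functional transcendence was brought into the subject by Dogra \cite{Dog} and Hast \cite{Has}, and our Proposition~\ref{prop:ax} follows the method of \cite{Ax,BCFN}. The passage from relations between units to CM fields is the argument of Artin and Weil, which also underlies the hypothesis on CM subfields in the work of Betts and Stix \cite{BS}.

\section{Polylogarithmic Chabauty--Kim over number fields}

Fix embeddings $K\subset\Qb\subset\Qb_p\subset\C_p$ and a generator of $\Z_p(1)$, and let $\chi$ be the cyclotomic character. The set $\Sigma=\Hom(K,\Qb)=\Hom(K,\Q_p)$ indexes the primes above~$p$, so $X(\cO_K\otimes\Z_p)=X(\Z_p)^\Sigma$. The group $\Gal(\Qb/\Q)$ acts on~$\Sigma$, and a \emph{complex conjugation} is any element of order~$2$ in it. Let $T$ consist of~$S$ and the primes above~$p$. Let $G$ be the Galois group of the maximal extension of~$K$ unramified outside~$T$ and infinity, and put $D=\Gal(\Qb_p/\Q_p)$.

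\subsection{The Chabauty--Kim diagram}
For a $\Q_p$-algebra~$R$ put
\[ \Pi(R)=R\times wR[[w]],\qquad (a,f)(a',f')=(a+a',\,f+e^{aw}f'), \]
and let $\Pi_N$ be the quotient modulo $w^{N+1}$. The Lie algebra has basis $e_0=(1,0)$ and $\ad(e_0)^{n-1}e_1=(0,w^n)$. The \'etale and the de Rham realisation of the polylogarithmic quotient of the fundamental group are both identified with~$\Pi$, and the Galois action is $g(a,f(w))=(\chi(g)a,f(\chi(g)w))$ \cite[\S16]{Del}. The local Kummer map is
\[ j(z)=\Bigl(\log z,\ \sum_{n\ge1}\Li_n(z)w^n\Bigr), \]
where $\Li_n$ is Coleman's polylogarithm \cite{Col}.

The Selmer scheme $\Sel_N$ is an affine space over~$\Q_p$. Its $R$-points are the classes of continuous cocycles $G\to\Pi_N(R)$ which are crystalline above~$p$. Continuity includes the requirement that the coordinates lie in a finite-dimensional $\Q_p$-subspace of~$R$. Restriction to decomposition groups, followed by the Bloch--Kato logarithm $H^1_f(D,\Pi_N)\cong\Pi_N$, gives the localisation map $\loc_p\colon\Sel_N\to\Pi_N^\Sigma$ \cite{Kim09}. This agrees with the motivic construction used in \cite{KLL}, see \cite{LL,Lud}.

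A \emph{Kim function} of depth~$N$ is a polynomial on $\Pi_N^\Sigma$ vanishing on the scheme-theoretic image of~$\loc_p$. The locus $X(\cO_K\otimes\Z_p)_{S,\PL,N}$ is the set of $z\in X(\Z_p)^\Sigma$ such that all these functions vanish at $j(z)=(j(z_\sigma))_\sigma$.

\subsection{Local cocycles}
Let $\kappa_0\colon D\to\Q_p(1)$ be the multiple of a fixed Kummer cocycle of $1+p$ which has Bloch--Kato logarithm~$1$. For $a\in R$ let $W_a$ be $wR[[w]]$ with the $D$-action
\[ g\cdot f=e^{a\kappa_0(g)w}f(\chi(g)w). \]
A pair $(a\kappa_0,\psi)$ is a cocycle in $\Pi(R)$ precisely when $\psi$ is a cocycle in~$W_a$.

\begin{lemma}\label{lem:local}
There are continuous maps $\kappa_n\colon D\to\Q_p[[w]]$, $n\geq1$, with the following properties.
\begin{enumerate}
\item[(a)] For every~$R$ and $(a,f)\in\Pi(R)$ with $f=\sum f_nw^n$, the class with Bloch--Kato logarithm $(a,f)$ is represented by $(a\kappa_0,\psi_{a,f})$, where
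\[ \psi_{a,f}(g)=\sum_{n\ge1}f_nw^n\,\kappa_n(g)(aw). \]
\item[(b)] If $2\le i\le N$, every cocycle in $w^iR[[w]]\subseteq W_a$ is cohomologous modulo $w^{N+1}$ to an $R$-linear combination of $\psi_{a,w^i},\dots,\psi_{a,w^N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the group $\Q_p\ltimes\prod_{n\ge1}w^n\Q_p[[w]]$, with the group law and Galois action of~$\Pi$ in each factor. Choose a cocycle with first component~$\kappa_0$ and Bloch--Kato logarithm $(1,(w^n)_n)$, by lifting representatives from one depth to the next. Write it as $(\kappa_0,(w^n\kappa_n)_n)$. For $(a,f)\in\Pi(\Q_p)$ the map
\[ (b,(w^nh_n)_n)\mapsto\Bigl(ab,\ \sum_nf_nw^nh_n(aw)\Bigr) \]
is an equivariant homomorphism to~$\Pi$ taking $(1,(w^n)_n)$ to $(a,f)$. Functoriality of the Bloch--Kato logarithm gives (a) for $R=\Q_p$. The general case follows because $\Pi_N(\Q_p)$ is Zariski dense in~$\Pi_N$.

The constant term of~$\kappa_n$ is a cocycle in $\Q_p(n)$ with Bloch--Kato logarithm~$1$. It spans $H^1(D,\Q_p(n))$ when $n\ge2$, so (b) follows by induction on~$N$.
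\end{proof}

\subsection{Arcs}
An \emph{arc} is a tuple $z\in\C_p[[t]]^\Sigma$ with $z_\sigma(0)\in X(\cO_{\C_p})$ for all~$\sigma$. Taylor expansion defines $j(z)\in\Pi(\C_p[[t]])^\Sigma$. We say that $z$ \emph{lies in the locus} if the Kim functions of all depths vanish at~$j(z)$.

\begin{lemma}\label{lem:arc}
If the conclusion of Theorem~\ref{thm:finite} fails, there is a non-constant arc in the locus. If the conclusion of Theorem~\ref{thm:sym} fails, there is a non-constant arc~$z$ such that $z$ and $1-z$ both lie in the locus.
\end{lemma}

\begin{proof}
Cover $X(\Z_p)^\Sigma$ by finitely many closed polydiscs of radius~$1/p$. On each of them the Kim functions, evaluated at~$j(z)$, lie in a Tate algebra~$A$. In the second case we also include their values at $j(1-z)$. As $A$ is noetherian, the ideal~$J$ which they generate is already generated in some finite depth. So by assumption $A/J$ has positive dimension for some polydisc. Pass to a quotient which is a one-dimensional domain and complete at a regular closed point. This gives a map $A/J\to k[[t]]$ with $k/\Q_p$ finite. The coordinates $z_\sigma$ generate a $t$-adically dense subalgebra, so their images form a non-constant arc, and the map is Taylor expansion along this arc.
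\end{proof}

\section{Kummer towers}

Let $\alpha_1,\dots,\alpha_r$ be a basis of $\cO_{K,S}^\times$ modulo torsion. If $r=0$ then all $\log z_\sigma$ vanish on the locus in depth~$1$, and Theorems \ref{thm:finite} and~\ref{thm:sym} are clear. We assume $r\ge1$ until \S\ref{sec:circle}.

Let $K_\infty=K(\mu_{p^\infty},\alpha_1^{1/p^\infty},\dots,\alpha_r^{1/p^\infty})$ and $\cG=\Gal(K_\infty/K)$. Kummer cocycles of the~$\alpha_i$ give a cocycle $\kappa\colon G\to\cN=\Z_p^r$. Since $p$ is odd and split in~$K$, the character $\chi$ maps onto $\Z_p^\times$ and $H^1(\Z_p^\times,\mu_p)=0$. By Kummer theory $(\kappa,\chi)$ identifies $\cG$ with $\cN\rtimes\Z_p^\times$.

Extend each $\sigma\in\Sigma$ to an automorphism $\tilde\sigma$ of~$\Qb$ fixing $\mu_{p^\infty}$, and define $i_\sigma\colon D\to G$ by $g\mapsto\tilde\sigma^{-1}g\tilde\sigma$. The $\sigma(\alpha_i)$ are $p$-adic units, and changing $\tilde\sigma$ changes $\kappa\circ i_\sigma$ by an arbitrary coboundary. We may therefore assume that
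\begin{equation}\label{eq:ell}
\kappa\circ i_\sigma=\ell_\sigma\kappa_0\qquad\text{with } 0\ne\ell_\sigma\in\cN\otimes\Q.
\end{equation}
Then $i_\sigma$ embeds $\cD=\Gal(E_\infty/\Q_p)$ into~$\cG$, where $E_\infty=\Q_p(\mu_{p^\infty},(1+p)^{1/p^\infty})$.

\subsection{The reciprocity pairing}
Let $\Lambda=\Z_p[[\cG]]$, and let $\Lambda^\#$ be the left module~$\Lambda$ with $g\in G$ acting as right multiplication by~$g^{-1}$. By Shapiro's lemma
\[ \cE:=H^1(G,\Lambda^\#(1))=\varprojlim_L\ \cO_{L,T}^\times\otimes\Z_p, \]
where $L$ runs over the finite Galois extensions of~$K$ in~$K_\infty$ and the limit is taken along norm maps. We write $u=(u_L)_L$ for its elements.

Let $W$ be a compact $\Lambda$-module, or a filtered union of such. Multiplication $\Lambda^\#\times W\to W$ is $G$-invariant when the target has the trivial action. Cup product and the local invariant thus give a pairing
\[ \langle\ ,\ \rangle_\sigma\colon H^1(D,\Lambda^\#(1))\times H^1(D,W)\to W, \]
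where $D$ acts through~$i_\sigma$. It is $\Lambda$-linear in the first variable and functorial in~$W$. We apply it to global classes by restricting them along~$i_\sigma$.

\begin{lemma}\label{lem:rec}
For $u\in\cE$ and $\psi\in H^1(G,W)$ we have $\sum_{\sigma\in\Sigma}\langle u,\psi\rangle_\sigma=0$.
\end{lemma}

\begin{proof}
The local invariants of $u\cup\psi$ add up to zero, and those at infinity vanish as $p$ is odd. Let $v\in S$. A localisation of $K_\infty$ above~$v$ contains $\mu_{p^\infty}$ and all $p$-power roots of an element of non-zero valuation, so it has no non-trivial abelian $p$-extension. By local class field theory $H^1(K_v,\Lambda^\#(1))=0$, so the invariant at~$v$ vanishes too.
\end{proof}

We need the pairing explicitly in one case. Let
\[ \beta=(\beta_E)_E\in H^1(D,\Z_p[[\cD]])=\varprojlim_EH^1(E,\Z_p), \]
where $D$ acts by left multiplication and $E$ runs over the finite Galois extensions of~$\Q_p$ in~$E_\infty$. Push it forward to $i_\sigma\beta\in H^1(D,\Lambda)$. Then $\langle u,i_\sigma\beta\rangle_\sigma\in\Lambda$ is a measure on~$\cG$. By Shapiro's lemma its mass on a coset is
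\begin{equation}\label{eq:mass}
\langle u,i_\sigma\beta\rangle_\sigma\bigl(h\Gal(K_\infty/L)\bigr)=\bigl(\tilde\sigma(h^{-1}u_L),\,\beta_E\bigr)_E,\qquad E=\Q_p\cdot\tilde\sigma(L).
\end{equation}
Here $(\ ,\ )_E$ is the local duality pairing between the $p$-adic completion $\widehat{E^\times}$ and $H^1(E,\Z_p)$.

\subsection{Universal norms}
We use the following result \cite[Proposition~1.6.5]{FK}. The continuous cohomology of $G$ or~$D$ with coefficients in a finite free module over the Iwasawa algebra of a compact $p$-adic Lie group is computed by a perfect complex, and this complex commutes with derived base change. The \emph{rank} of a $\Z_p$-module~$Y$ means $\dim_{\Q_p}Y\otimes\Q$.

\begin{lemma}\label{lem:norms}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $L$ and put $L_m=L(\mu_{p^m})$. The cokernel of $\cE\to\cO_{L_m,T}^\times\otimes\Z_p$ has rank bounded independently of~$m$.
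\item[(b)] For every~$E$, the cokernel of $H^1(D,\Z_p[[\cD]])\to H^1(E,\Z_p)$ has rank at most~$2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cohomology vanishes above degree~$2$. By base change, the cokernel in either case is $H_1(U,Y)$, where $Y$ is the corresponding~$H^2$ and $U$ is $\Gal(K_\infty/L_m)$ or $\Gal(E_\infty/E)$. In~(b), $Y$ has rank~$1$ by local duality and $U$ has two topological generators, which gives the bound.

In (a) put $\cN_0=\Gal(K_\infty/L(\mu_{p^\infty}))$. The quotient $U/\cN_0$ is procyclic, so by Hochschild--Serre it suffices to show that $H_0(\cN_0,Y)$ and $H_1(\cN_0,Y)$ have finite rank. The first is $\varprojlim_mH^2(\cO_{L_m,T},\Z_p(1))$. It has finite rank by Iwasawa's theorem on class groups, together with the fact that only finitely many primes of $L(\mu_{p^\infty})$ lie above~$T$ \cite[Ch.~XI]{NSW}.

Let $I$ be the kernel of $\Lambda\to\Z_p[[\cG/\cN_0]]$. It is generated by the commuting elements $T_i=[n_i]-1$, where $(n_i)$ is a basis of~$\cN_0$. We have $T_i\Lambda=\Lambda T_i$, because $\Z_pn_i$ is normal in~$\cG$. As $\Lambda$ is noetherian, so is the Rees ring of~$I$ \cite[Theorem~1.2.10]{MR}, and hence the Artin--Rees lemma holds for~$I$. Now $H_1(\cN_0,Y)$ is the kernel of $Y'=I\otimes_\Lambda Y\to Y$. It is killed by~$I$ and $Y'$ is finitely generated, so it embeds into $Y'/I^kY'$ for some~$k$. Each $I^lY'/I^{l+1}Y'$ is a sum of finitely many $\Z_p$-linear images of $Y/IY=H_0(\cN_0,Y)$, one for each monomial of degree $l+1$ in the~$T_i$. So $Y'/I^kY'$ has finite rank.
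\end{proof}

\subsection{Relations between units}

\begin{lemma}\label{lem:dirichlet}
Let $L$ be a number field and let $\phi=\sum n_\tau[\tau]$ be a finite $\Q$-linear combination of embeddings $L(\mu_{p^\infty})\to\Qb$. Suppose that the $p$-adic numbers $\sum n_\tau\log\tau(v)$, for $v$ a unit of $L(\mu_{p^\infty})$, span a finite-dimensional $\Q_p$-vector space. Then $c\phi=-\phi$ for every complex conjugation~$c$.
\end{lemma}

\begin{proof}
We may assume $n_\tau\in\Z$. An open subgroup $D'\subseteq D$ fixes all the numbers in question. Let $g\in D'$ and write $g\phi-\phi=\sum n'_\tau[\tau]$. For every unit~$v$, the unit $\prod\tau(v)^{n'_\tau}$ has $p$-adic logarithm zero, so it is a root of unity. Hence $\sum n'_\tau\log|\tau(v)|=0$ for the archimedean absolute value belonging to~$c$.

Restrict to a number field which separates the finitely many embeddings involved and their composites with~$c$. By Dirichlet's unit theorem, $n'_\tau+n'_{c\tau}$ takes the same value for all embeddings $\tau$ of that field. This value is zero, since $\sum n'_\tau=0$. Thus $(1+c)g\phi=(1+c)\phi$. As $\chi(D')$ is infinite, we can choose $g$ so that the two sides have disjoint supports, by looking at restrictions to~$\mu_{p^\infty}$. Then both sides vanish.
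\end{proof}

Let $\Q^{\mathrm{tr}}$ be the field of totally real numbers and $\Q^{\mathrm{cm}}=\Q^{\mathrm{tr}}(\sqrt{-1})$.

\begin{lemma}\label{lem:cm}
Suppose that a non-zero $\xi\in\cO_{K,S}^\times\otimes\Z_p$ has a Kummer cocycle which factors through $\Gal(K\Q^{\mathrm{cm}}/K)$. Then $K$ has a unimodular $S$-unit of infinite order.
\end{lemma}

\begin{proof}
Put $M=K\cap\Q^{\mathrm{cm}}$ and $e=[K:M]$. Since $\Gal(K\Q^{\mathrm{cm}}/K)=\Gal(\Q^{\mathrm{cm}}/M)$, the class $\xi$ is the restriction of a class $\xi_M\in H^1(\Gal(\Q^{\mathrm{cm}}/M),\Z_p(1))$, and $N_{K/M}\xi=e\xi_M$. Complex conjugation is central in $\Gal(\Q^{\mathrm{cm}}/\Q)$ and acts by $-1$ on $\Z_p(1)$, so it sends $\xi_M$ to $-\xi_M$.

Consider the homomorphism $\alpha\mapsto\alpha^e\cdot\overline{N_{K/M}\alpha}$ from $\cO_{K,S}^\times$ to $\cO_{K,S'}^\times$, for a large enough finite set~$S'$. We have just shown that it kills~$\xi$ after tensoring with~$\Z_p$. By flatness its kernel contains an element $\alpha$ of infinite order. Then $\alpha^e\in M$, and taking norms gives $(\alpha^e\,\overline{\alpha^e})^e=1$. So $\alpha$ is unimodular.
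\end{proof}

\section{Equations in infinite depth}\label{sec:equations}

\subsection{Deriving equations from reciprocity}
Let $R$ be a $\Q_p$-algebra and $x\colon\cN\to R$ a $\Z_p$-linear map. Let $W_x$ be $wR[[w]]$ with the $\cG$-action
\[ (n,\gamma)\cdot f=e^{x(n)w}f(\gamma w). \]
Modulo each power of~$w$ it is a union of compact $\Lambda$-modules, so the pairings $\langle\ ,\ \rangle_\sigma$ are defined with values in~$W_x$. By \eqref{eq:ell}, the restriction of $W_x$ along $i_\sigma$ is $W_a$ with $a=x(\ell_\sigma)$.

\begin{definition}
A point $(a_\sigma,f_\sigma)_\sigma\in\Pi(R)^\Sigma$ is \emph{$x$-admissible} if $a_\sigma=x(\ell_\sigma)$ for all~$\sigma$ and
\begin{equation}\label{eq:E}
\sum_{\sigma\in\Sigma}\langle u,\psi_{a_\sigma,f_\sigma}\rangle_\sigma=0\quad\text{in }W_x\qquad\text{for all }u\in\cE.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:adm}
If $\xi\in\varprojlim\Sel_N(R)$, then $\loc_p(\xi)$ is $x$-admissible for some~$x$.
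\end{lemma}

\begin{proof}
The first component of $\xi$ is a class in $\cO_{K,S}^\times\otimes R$, so it is represented by $x\circ\kappa$ for a unique~$x$. In depth~$N$, the class $\xi$ is then represented by $(x\circ\kappa,\psi)$ with $\psi$ a cocycle in $W_x$ modulo~$w^{N+1}$. Its restriction along $i_\sigma$ is cohomologous to $(a_\sigma\kappa_0,\psi_{a_\sigma,f_\sigma})$. So $a_\sigma=x(\ell_\sigma)$ and the first components are equal. Since $H^0(D,R(1))=0$, the element realising the equivalence has first component zero. Hence $\psi\circ i_\sigma$ is cohomologous to $\psi_{a_\sigma,f_\sigma}$, and Lemma~\ref{lem:rec} gives \eqref{eq:E} modulo $w^{N+1}$.
\end{proof}

The locus is defined by the Zariski closure of the image of~$\loc_p$, and $x$ may tend to infinity as one approaches a point of the closure. Nevertheless the conclusion persists.

\begin{theorem}\label{thm:closure}
Let $k\supseteq\Q_p$ be an algebraically closed field, and let $P\in\Pi(k)^\Sigma$ be a point at which the Kim functions of all depths vanish. Then $P$ is $x$-admissible for some $x\colon\cN\to k$.
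\end{theorem}

\subsection{Specialising Laplace transforms}
Elements of $\Z_p[[\cN]]\otimes_{\Z_p}R$ can be integrated against polynomial functions on~$\cN$, and hence against $e^{x(n)w}$ term by term.

\begin{lemma}\label{lem:laplace}
Let $k\supseteq\Q_p$ be a field and $C\subset k$ a finitely generated $\Z_p$-submodule. If $\nu_0,\dots,\nu_J\in\Z_p[[C]]\otimes_{\Z_p}k$ satisfy $\sum_it^i\int_Ce^{bt}\,d\nu_i(b)=0$ in $k[[t]]$, then all $\nu_i$ are zero.
\end{lemma}

\begin{proof}
It suffices to show that $\nu_J=0$. We may assume that $k$ is finitely generated over~$\Q_p$ and embed it into~$\C_p$. Then $C$ is compact and the $\nu_i$ are bounded measures. The hypothesis says that $\sum_i\int Q^{(i)}\,d\nu_i=0$ for all polynomials~$Q$.

Let $U=b_0+p^mC$. Polynomials are dense in the continuous functions on~$C$ \cite{Kap}, so there is a polynomial $Q_0$ with $|Q_0-1_U|\le1/p$ on~$C$. The integral polynomial $H_l(Y)=1-(1-Y^l)^l$ is $0$ modulo~$Y^l$ and $1$ modulo $(Y-1)^l$. As $l\to\infty$, the function $H_l(Q_0)$ therefore tends to~$1_U$ uniformly on~$C$, and each of its derivatives tends to~$0$. Taking $Q=H_l(Q_0)(b-b_0)^J/J!$ and passing to the limit gives
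\[ \nu_J(U)=-\sum_{i<J}\int_U\frac{(b-b_0)^{J-i}}{(J-i)!}\,d\nu_i(b). \]
So $|\nu_J(U)|=O(p^{-m})$, uniformly in~$b_0$. Every compact open set is a disjoint union of such cosets with $m$ arbitrarily large, and the ultrametric inequality gives $\nu_J=0$.
\end{proof}

Let $\mu=(\mu_i)_{i\ge0}$ be a sequence in $\Z_p[[\cN]]\otimes_{\Z_p}R$. We say that a linear map $x$ from $\cN$ to an $R$-algebra \emph{solves}~$\mu$ if
\[ \sum_{i\ge0}w^i\int_{\cN}e^{x(n)w}\,d\mu_i(n)=0. \]

\begin{lemma}\label{lem:special}
Let $V\supseteq\Q_p$ be a valuation ring with residue field~$k$, and let $x\colon\cN\to\Frac V$ be linear. There is a linear map $\bar x\colon\cN\to k$ which is the reduction of~$x$ on $x^{-1}(V)$, and which solves every sequence over~$V$ that $x$ solves.
\end{lemma}

\begin{proof}
We use induction on the rank of $x(\cN)$. If $x(\cN)\subseteq V$, take the reduction of~$x$. Otherwise let $\epsilon^{-1}$ be an element of $x(\cN)$ of least valuation, so that $\epsilon$ lies in the maximal ideal. The ideal $\mathfrak q=\bigcap_i\epsilon^iV$ is prime, and $V_{\mathfrak q}=V[1/\epsilon]$ contains $x(\cN)$. Reducing modulo~$\mathfrak q$, we may assume $\mathfrak q=0$. The localisation of $V$ at $\sqrt{\epsilon V}$ then has rank one. Let $|\cdot|$ be its absolute value and $k_1$ its residue field. The absolute value is trivial on~$\Q_p$ and at most~$1$ on~$V$, and $|\epsilon|<1$.

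Put $y=\epsilon x$, and let $\cN_1$ be the kernel of its reduction $\bar y\colon\cN\to k_1$. Then $\cN_1\supseteq x^{-1}(V)$, and $\cN=\cN_1\oplus\cN_2$ for some $\cN_2\ne0$. Write $n=n_1+n_2$ accordingly. By induction it suffices to show that $x'(n)=x(n_1)$ solves every $\mu$ that $x$ solves.

Substitute $w=\epsilon t$ in the equation for~$x$ and expand the factor $e^{y(n_1)t}$. This gives
\[ \sum_{l\ge0}t^l\int_{\cN_2}e^{y(n_2)t}\,d\nu_l(n_2)=0, \]
where $\nu_l$ is the push-forward to $\cN_2$ of $\sum_{i\le l}\epsilon^i\,y(n_1)^{l-i}\mu_i/(l-i)!$. Define a norm on $\Z_p[[\cN_2]]\otimes\Frac V$ as the largest absolute value of the coordinates in a $\Q_p$-basis of $\Z_p[[\cN_2]]\otimes\Q$. There is $\delta<1$ with $|\epsilon|\le\delta$ and $|y|\le\delta$ on~$\cN_1$, so $\|\nu_l\|\le\delta^l$.

If the $\nu_l$ were not all zero, we could scale them so that the largest norm is~$1$ and reduce to~$k_1$. This would give a non-trivial relation with finitely many terms. As $\bar y$ is injective on~$\cN_2$, that contradicts Lemma~\ref{lem:laplace}. So all $\nu_l$ vanish. In particular $\sum_lt^l\nu_l(\cN_2)=0$, and this is the equation for~$x'$.
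\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
We first rewrite \eqref{eq:E}. Since $\Lambda$ is flat over $\Z_p[[\cD]]$ via~$i_\sigma$, base change expresses the restriction of $u\in\cE$ along~$i_\sigma$ as a finite sum $\sum_l\lambda_lv_l$, with $\lambda_l\in\Lambda$ and $v_l\in H^1(D,\Z_p[[\cD]]^\#(1))$. If $x(\ell_\sigma)=a_\sigma$, then
\[ \langle u,\psi_{a_\sigma,f_\sigma}\rangle_\sigma=\sum_l\lambda_l\cdot\langle v_l,\psi_{a_\sigma,f_\sigma}\rangle. \]
The series $\langle v_l,\psi_{a_\sigma,f_\sigma}\rangle\in W_{a_\sigma}$ do not involve~$x$, and their coefficients are universal polynomials in the coordinates of $(a_\sigma,f_\sigma)$. Moreover $\lambda\cdot w^i=w^i\int\gamma^ie^{x(n)w}\,d\lambda(n,\gamma)$. So to $u$ and a point $P\in\Pi(R)^\Sigma$ we can attach a sequence $\mu(u,P)$ over~$R$, functorially in~$R$, with the following property. The point $P$ is $x$-admissible if and only if $x(\ell_\sigma)=a_\sigma$ for all~$\sigma$ and $x$ solves $\mu(u,P)$ for all~$u$.

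Let $B=\varinjlim\cO(\Sel_N)$, a domain, and let $P^{\mathrm{un}}\in\Pi(B)^\Sigma$ be the localisation of the universal point. Let $A\subseteq B$ be the $\Q_p$-algebra generated by its coordinates. By hypothesis there is a homomorphism $A\to k$ taking $P^{\mathrm{un}}$ to~$P$. By Chevalley's extension theorem it extends to a valuation ring $V$ of $\Frac B$, with the maximal ideal as kernel. By Lemma~\ref{lem:adm}, $P^{\mathrm{un}}$ is $x$-admissible for some $x\colon\cN\to B$. The sequences $\mu(u,P^{\mathrm{un}})$ and the values $x(\ell_\sigma)$ are defined over~$V$. So $P$ is $\bar x$-admissible for the map $\bar x$ of Lemma~\ref{lem:special}.
\end{proof}

\section{Arcs in the locus}\label{sec:arcs}

In this section $k=\C_p$ and $\cF$ is an algebraic closure of $k((t))$. The derivation $\partial=d/dt$ of~$\cF$ has field of constants~$k$.

\subsection{Independence of polylogarithms}

\begin{proposition}\label{prop:ax}
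Let $s_1,\dots,s_q\in k[[t]]$ be distinct and non-constant, with $s_i(0)\in X(\cO_k)$. Suppose that any two of them are either proportional or multiplicatively independent modulo~$k^\times$. Let $\cF_0\subset\cF$ be finitely generated over~$k$, and put $\cF_N=\cF_0(\Li_n(s_i):n\le N,\ i\le q)$. Then there is $n_0\geq1$ such that the $\Li_n(s_i)$ with $n>n_0$ are algebraically independent over~$\cF_{n_0}$.
\end{proposition}

\begin{proof}
The number $qN-\trdeg(\cF_N/\cF_0)$ is non-decreasing in~$N$, and the claim is that it is eventually constant. So it suffices to bound it, and for this we may assume that $\cF_0$ contains all $s_i$ and $\log s_i$.

Fix $N$ and let $\fg=\Lie(\Pi_N)^q\otimes k$. Write $j(s_i)=(a_i,f_i)$, and define $\theta\in\fg\otimes_k\Omega_{\cF/k}$ by its components
\[ \theta_i=\Bigl(da_i-\frac{ds_i}{s_i},\ \ e^{-a_iw}\Bigl(df_i-wf_i\frac{ds_i}{s_i}-w\frac{ds_i}{1-s_i}\Bigr)\Bigr). \]
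This is a gauge transform of the flat polylogarithmic connection, so $d\theta=-\frac12[\theta,\theta]$. The differential equations of the polylogarithms say that the contraction of $\theta$ with~$\partial$ is zero. By Cartan's formula, the Lie derivative of $\theta$ along~$\partial$ is zero as well.

Let $\fh\subseteq\fg$ be the smallest $k$-subspace with $\theta\in\fh\otimes\Omega_{\cF/k}$, and write $\theta=\sum X_\nu\otimes\omega_\nu$ in a basis of~$\fh$. The $\omega_\nu$ are $k$-linearly independent and are killed by the Lie derivative. Hence they are $\cF$-linearly independent, as one sees by applying the Lie derivative to a shortest relation with one coefficient equal to~$1$. It follows that $\dim\fh\le\trdeg(\cF_N/k)$. The products $\omega_\mu\wedge\omega_\nu$ with $\mu<\nu$ are also independent, so the formula for $d\theta$ shows that $\fh$ is a Lie subalgebra. Its associated graded $\gr\fh$ is a subalgebra of~$\fg$ of the same dimension.

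Suppose that a linear form $(\lambda_i,\lambda_i')_i$ on $\fg^{\mathrm{ab}}$ kills the image of~$\fh$. Then the form $\sum_i\bigl(\lambda_i\,ds_i/s_i-\lambda_i'\,d(1-s_i)/(1-s_i)\bigr)$ is exact. By \cite[Lemma~4]{Ax}, this forces $\sum_i\bigl(\lambda_i\otimes s_i-\lambda'_i\otimes(1-s_i)\bigr)$ to vanish in $k\otimes\cF^\times/k^\times$. So for every homomorphism $v\colon\cF^\times/k^\times\to\Q$ the element
\[ \rho_v=\bigl(v(s_i)e_0-v(1-s_i)e_1\bigr)_i \]
lies in $\gr\fh$.

Fix $i$, and let $v$ extend the order of vanishing at $s_i=1$ on $k(s_i)^\times$. The $i$-th component of $\rho_v$ is~$-e_1$, and its $l$-th component is zero whenever $s_l\ne s_i$ is proportional to~$s_i$. For each remaining~$l$, choose $v_l$ with $v_l(s_i)=1$ and $v_l(s_l)=0$. The operator $\ad(\rho_{v_l})^2$ kills the $l$-th component. In the $i$-th component it acts as $\ad(e_0)^2$ on the ideal generated by~$e_1$. Apply all these operators to~$\rho_v$, and then powers of $\ad(\rho_{v'})$ for some $v'$ with $v'(s_i)=1$. We find that $\gr\fh$ contains the element with $\ad(e_0)^{n-1}e_1$ in the $i$-th place and zero elsewhere, for all $2q\le n\le N$. Hence $\trdeg(\cF_N/k)\ge q(N-2q)$, which is the required bound.
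\end{proof}

\subsection{Solving the equations along an arc}

\begin{theorem}\label{thm:arc}
Let $z$ be an arc in the locus and suppose that $z_{\sigma_0}$ is non-constant. Then $z_{c\sigma_0}=1/z_{\sigma_0}$ for every complex conjugation~$c$, and $K$ has a unimodular $S$-unit of infinite order.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:closure}, the point $j(z)=(a_\sigma,f_\sigma)_\sigma$ is $x$-admissible for some $x\colon\cN\to\cF$.

\smallskip\noindent\emph{Step 1: removing the polylogarithms.}
Sort the non-constant $z_\sigma$ into classes according to multiplicative dependence modulo~$k^\times$. Each class generates an infinite cyclic subgroup of the torsion-free group $k[[t]]^\times/k^\times$. Choose a generator for each class, and let $m_\sigma\ne0$ be the exponent of $z_\sigma$ with respect to it. Let $\mathcal S_\sigma$ be the set of solutions $s\in k[[t]]$ of $s^{m_\sigma}=z_\sigma$. The distribution and inversion relations \cite[\S VI]{Col} give
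\begin{equation}\label{eq:dist}
\Li_n(z_\sigma)-m_\sigma^{n-1}\sum_{s\in\mathcal S_\sigma}\Li_n(s)\ \in\ \Q\cdot a_\sigma^n.
\end{equation}
Apply Proposition~\ref{prop:ax} to the union of the sets $\mathcal S_\sigma$, with $\cF_0=k(x(\cN))$. Fix $s\in\mathcal S_{\sigma_0}$, and put $a=\log s$ and $I=\{\sigma:s\in\mathcal S_\sigma\}$. For $\sigma\in I$ we have $z_\sigma=s^{m_\sigma}$ and $x(\ell_\sigma)=m_\sigma a\ne0$.

Let $n>n_0$. There is a derivation of~$\cF$ which sends $\Li_n(s)$ to~$1$ and kills $\cF_0$ and all the other polylogarithms of the proposition. By \eqref{eq:dist} it sends $f_\sigma$ to $m_\sigma^{n-1}w^n$ if $\sigma\in I$, and to $0$ otherwise. Equation \eqref{eq:E} is linear in the~$f_\sigma$ with coefficients in~$\cF_0$, so applying the derivation gives
\[ \sum_{\sigma\in I}m_\sigma^{-1}\langle u,\psi_{m_\sigma a,(m_\sigma w)^n}\rangle_\sigma=0. \]
Let $[m]\colon W_a\to W_{ma}$ be the $D$-equivariant map $f(w)\mapsto f(mw)$. The formula in Lemma~\ref{lem:local}(a) shows that $\psi_{ma,(mw)^n}=[m]\psi_{a,w^n}$. With Lemma~\ref{lem:local}(b) we conclude that
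\begin{equation}\label{eq:operator}
\sum_{\sigma\in I}m_\sigma^{-1}\langle u,[m_\sigma]\psi\rangle_\sigma=0
\end{equation}
for all $u\in\cE$ and \emph{all} cocycles $\psi$ in $w^{n_0+1}\cF[[w]]\subset W_a$.

\smallskip\noindent\emph{Step 2: a vanishing measure.}
Let $u\in\cE$ and $\beta\in H^1(D,\Z_p[[\cD]])$. For $\sigma\in I$, let $\Theta_\sigma$ be the push-forward of the measure $\langle u,i_\sigma\beta\rangle_\sigma$ under
\[ \cG\to x(\cN)\times\Q_p^\times,\qquad(n,\gamma)\mapsto(x(n),\gamma m_\sigma). \]
Put $\Theta=\sum_{\sigma\in I}m_\sigma^{-1}\Theta_\sigma$. For $i>n_0$, let $\psi$ be the image of~$\beta$ under the map $\Z_p[[\cD]]\to W_a$ sending $1$ to~$w^i$. Functoriality of the pairing gives
\[ \langle u,[m_\sigma]\psi\rangle_\sigma=\langle u,i_\sigma\beta\rangle_\sigma\cdot(m_\sigma w)^i=w^i\int\gamma^ie^{bw}\,d\Theta_\sigma(b,\gamma). \]
So \eqref{eq:operator} says that $\int\gamma^ie^{bw}\,d\Theta=0$. By Lemma~\ref{lem:laplace}, the push-forward of $\gamma^i\Theta$ to $x(\cN)$ is zero for every $i>n_0$. These powers of~$\gamma$ span a dense subspace of the continuous functions on any compact subset of~$\Q_p^\times$. Hence $\Theta=0$.

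\smallskip\noindent\emph{Step 3: a relation between units.}
Let $F\subseteq K_\infty$ be the field with $\Gal(F/K)=x(\cN)\rtimes\Z_p^\times$. Let $I'$ be the set of $\sigma\in I$ for which $m_\sigma/m_{\sigma_0}$ is a $p$-adic unit. For $\sigma\in I'$ put
\[ h_\sigma=(0,m_\sigma/m_{\sigma_0})\in\Gal(F/K),\qquad\tau_\sigma=\tilde\sigma\circ h_\sigma\colon F\to\Qb. \]
The homomorphism $D\to\Gal(F/K)$ induced by $i_\sigma$ is $(m_\sigma a\kappa_0,\chi)$, which is the conjugate by $h_\sigma$ of the one induced by~$i_{\sigma_0}$. So for $L\subset F$ finite and Galois over~$K$, the local field $E=\Q_p\cdot\tilde\sigma(L)$ is the same for all $\sigma\in I'$.

Evaluate $\Theta$ on the set of $(b,\gamma m_{\sigma_0})$ with $(b,\gamma)\in\Gal(F/L)$. Only the $\sigma\in I'$ contribute, each through the coset $h_\sigma^{-1}\Gal(F/L)$, and \eqref{eq:mass} gives
\[ \sum_{\sigma\in I'}m_\sigma^{-1}\bigl(\tau_\sigma(u_L),\beta_E\bigr)_E=0\qquad\text{for all $u$ and $\beta$.} \]
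Now apply this to the fields $L_m=L(\mu_{p^m})$, with local fields~$E_m$. By local duality and both parts of Lemma~\ref{lem:norms}, the linear map
\[ \sum_{\sigma\in I'}m_\sigma^{-1}\tau_\sigma\colon\ \cO_{L_m,T}^\times\otimes\Q_p\to\widehat{E_m^\times}\otimes\Q \]
has rank bounded independently of~$m$. Restricting to units and taking logarithms, we see that $\phi=\sum_{\sigma\in I'}m_\sigma^{-1}[\tau_\sigma]$ satisfies the hypothesis of Lemma~\ref{lem:dirichlet} on $L(\mu_{p^\infty})$. As $L$ was arbitrary, $c\phi=-\phi$ on~$F$ for every complex conjugation~$c$.

\smallskip\noindent\emph{Step 4: conclusion.}
The embedding $\tau_\sigma$ restricts to $\sigma$ on~$K$. So $c\phi=-\phi$ means that, for all $\sigma\in I'$,
\[ c\sigma\in I',\qquad m_{c\sigma}=-m_\sigma,\qquad c\tau_\sigma=\tau_{c\sigma}. \]
The first two statements give $z_{c\sigma_0}=s^{-m_{\sigma_0}}=1/z_{\sigma_0}$.

The complex conjugations generate a dense subgroup of $\Gal(\Qb/\Q^{\mathrm{tr}})$. By the third statement this group permutes the~$\tau_\sigma$, and an element fixing $\sigma_0$ fixes~$\tau_{\sigma_0}$. Thus $\tau_{\sigma_0}(F)\subseteq\sigma_0(K)\Q^{\mathrm{tr}}$, that is, $F\subseteq K\Q^{\mathrm{tr}}$. Since $x\ne0$, there is a non-zero linear form $\lambda\colon x(\cN)\to\Z_p$. Then $\lambda\circ x\circ\kappa$ is a Kummer cocycle of a non-zero element of $\cO_{K,S}^\times\otimes\Z_p$, and it factors through $\Gal(F/K)$. Lemma~\ref{lem:cm} completes the proof.
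\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:finite} and~\ref{thm:sym}]
Theorem~\ref{thm:finite} follows from Lemma~\ref{lem:arc} and Theorem~\ref{thm:arc}. Suppose that Theorem~\ref{thm:sym} fails. Then there is an arc $z$ with a non-constant coordinate~$z_\sigma$ such that $z$ and $1-z$ lie in the locus. Theorem~\ref{thm:arc} gives $z_\sigma z_{c\sigma}=1$ and $(1-z_\sigma)(1-z_{c\sigma})=1$. Hence $z_\sigma^2-z_\sigma+1=0$, which is impossible for non-constant~$z_\sigma$.
\end{proof}

\section{The unit circle}\label{sec:circle}

The loci grow when $S$ is enlarged, and also under field extension \cite[Lemma~2.5]{LL}. To prove Theorem~\ref{thm:infinite} we may therefore assume that $K=M$ is a CM field of degree~$2g$ and that $S$ is stable under complex conjugation. In part~(b), take $M=\Q(\alpha)$ for the given $S$-unit~$\alpha$, and replace $S$ by the support of~$\alpha$. Let $\Phi\subset\Sigma$ contain one embedding from each conjugate pair $\{\sigma,\bar\sigma\}$.

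\subsection{An involution of the Selmer scheme}
We now use the motivic description \cite[\S2]{KLL}, and identify $\Pi$ with its Lie algebra by the logarithm. Then $\Sel_N$ is the space of graded homomorphisms $\xi\colon L_S^{\MT}\to\Lie\Pi_N$, and $\loc_p(\xi)=(\xi(\varepsilon_\sigma))_\sigma$ for the period elements~$\varepsilon_\sigma$. Complex conjugation induces an involution $c^*$ of $L_S^{\MT}$ with $c^*\varepsilon_\sigma=\varepsilon_{\bar\sigma}$ \cite[Theorem~5.19]{LL}. The Lie algebra $L_S^{\MT}$ is free on $c^*$-stable subspaces $V_n\cong(K_{2n-1}(\cO_{M,S})\otimes\Q)^\vee$. For $n\ge2$, Borel's theorem \cite{Bor} shows that $\dim V_n=g$ and that $c^*$ acts on $V_n$ by $(-1)^{n-1}$.

Let $\iota$ be the involution of $\Lie\Pi$ with $\iota(e_0)=e_1-e_0$ and $\iota(e_1)=e_1$. It acts by $(-1)^{n-1}$ in degree $n\ge2$. The logarithm of $(a,f)\in\Pi$ is $(a,\frac{aw}{e^{aw}-1}f)$, so the inversion relation $\Li_n(z)+(-1)^n\Li_n(1/z)=-\log(z)^n/n!$ takes the form
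\[ j(1/z)=\iota j(z). \]
Hence $j(C_M)$ lies in the closed subscheme $Z_N\cong\Pi_N^\Phi$ of $\Pi_N^\Sigma$ defined by $P_{\bar\sigma}=\iota P_\sigma$.

Let $\Sel_N^\iota\subseteq\Sel_N$ be defined by $\xi\circ c^*=\iota\circ\xi$. This is a linear condition on $\xi|_{V_1}$ and no condition on $\xi|_{V_n}$ for $n\ge2$. So $\Sel_N^\iota$ is an affine space, and $\loc_p$ maps it to~$Z_N$. For $n\ge2$, the degree-$n$ component of $(\xi(\varepsilon_\sigma))_{\sigma\in\Phi}$ is $r_n(\xi|_{V_n})$ plus a function of the $\xi|_{V_i}$ with $i<n$. Here
\[ r_n\colon K_{2n-1}(M)\otimes\Q_p=H^1(G,\Q_p(n))\to\Q_p^\Phi \]
is the $p$-adic regulator. We obtain:
\begin{equation}\label{eq:lift}
\text{if $r_N$ is bijective, then $\loc_p(\Sel_N^\iota)$ is the preimage in $Z_N$ of $\loc_p(\Sel_{N-1}^\iota)$.}
\end{equation}

\begin{lemma}\label{lem:reg}
There is $n_1\geq1$, independent of~$S$, such that $r_n$ is bijective for $n>n_1$.
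\end{lemma}

\begin{proof}
Source and target have dimension~$g$. The localisations of a class at $\sigma$ and $\bar\sigma$ agree up to sign, and $H^1(M_v,\Q_p(n))=0$ for $v\nmid p$ and $n\ge2$. So a class in the kernel is everywhere locally trivial. Restriction to $M(\mu_{p^\infty})$ then embeds the kernel into the space of equivariant homomorphisms from the unramified Iwasawa module to $\Q_p(n)$. That module has finite rank, so this space vanishes for all but finitely many~$n$.
\end{proof}

\subsection{Producing points in the locus}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(a)]
Let $z\in X(\cO_{M,S})$ satisfy $z\bar z=1$, let $\xi\in\Sel_N(\Q_p)$ be its Kummer class, and put $\xi'=\iota\circ\xi\circ c^*$. Both homomorphisms have localisation~$j(z)$. Their $e_0$-components are $z$ and $\bar z^{-1}=z$, so $\xi-\xi'$ takes values in the abelian ideal generated by~$e_1$. It follows that $(\xi+\xi')/2$ is again a homomorphism. It lies in $\Sel_N^\iota$, so $j(z)\in\loc_p(\Sel_N^\iota)$.

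By weak approximation, the points of $C_M$ of the form $y/\bar y$ with $y\in M^\times$ are dense in $C_M\cong X(\Z_p)^\Phi$. Each of them is $S$-integral for some~$S$ prime to~$p$. Since $j(X(\Z_p))$ is Zariski dense in~$\Pi_N$ \cite[Theorem~1]{Kim09}, their images are Zariski dense in~$Z_N$.

Take $N=n_1$. The closures of $\loc_p(\Sel^\iota_{n_1})$ are irreducible, increase with~$S$, and have dense union. So one of them, say for~$S_0$, is all of~$Z_{n_1}$. By \eqref{eq:lift} and Lemma~\ref{lem:reg}, the map $\Sel_N^\iota\to Z_N$ for $S_0$ is then dominant for every~$N$. Hence all Kim functions vanish on~$j(C_M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(b)]
The period conjecture for the Galois closure $\widetilde M\subset\Q_p$ implies that the $p$-adic regulator is injective on the symmetric algebra of $K_{2n-1}(\cO_{\widetilde M,\widetilde S})\otimes\Q$, for any finite $\widetilde S$ prime to~$p$. Let $n\ge2$ and let $\xi_1,\dots,\xi_g$ be a basis of $K_{2n-1}(M)\otimes\Q$. The element $\det(\sigma\xi_i)_{\sigma\in\Phi,\,i}$ of the symmetric algebra is non-zero, because its Borel regulator is non-zero. So $r_n$ is bijective for all $n\ge2$.

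For $n=1$, apply the same argument to fundamental units of the maximal real subfield~$M^+$ together with one $S$-unit of $M^+$ of norm different from~$\pm1$. It shows that $(\log\circ\,\sigma)_{\sigma\in\Phi}$ maps $\cO_{M^+,S}^\times\otimes\Q_p$ onto~$\Q_p^\Phi$.

For $b\in\Z_p$ put $z_\sigma=-\exp(b\log\sigma(\alpha))$. These are infinitely many points $z\in C_M$. A point of $\Sel_1^\iota$ is a pair $(x,y)$ in $\cO_{M,S}^\times\otimes\Q_p$, written additively, with $\bar x=-x$ and $\bar y=x+y$. Its localisation is $(\log\sigma(x),\log\sigma(y))_\sigma$. Choose $y^+\in\cO_{M^+,S}^\times\otimes\Q_p$ with
\[ \log\sigma(y^+)=\Li_1(z_\sigma)+\tfrac12\log z_\sigma\qquad(\sigma\in\Phi). \]
Then $x=\alpha\otimes b$ and $y=y^+-x/2$ define a point of $\Sel_1^\iota$ with localisation~$j(z)$. By \eqref{eq:lift}, $j(z)$ lies in $\loc_p(\Sel_N^\iota)$ for all~$N$.
\end{proof}

\begin{thebibliography}{BDCKW}

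\bibitem[Ax]{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971).

\bibitem[BDCKW]{BDCKW} J. S. Balakrishnan, I. Dan-Cohen, M. Kim, S. Wewers, \emph{A non-abelian conjecture of Tate--Shafarevich type for hyperbolic curves}, Math. Ann. 372 (2018).

\bibitem[BS]{BS} L. A. Betts, J. Stix, \emph{Galois sections and $p$-adic period mappings}, arXiv:2204.13674.

\bibitem[BCFN]{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem[Bor]{Bor} A. Borel, \emph{Cohomologie de $\mathrm{SL}_n$ et valeurs de fonctions z\^eta aux points entiers}, Ann. Scuola Norm. Sup. Pisa (4) 4 (1977).

\bibitem[CK]{CK} J. Coates, M. Kim, \emph{Selmer varieties for curves with CM Jacobians}, Kyoto J. Math. 50 (2010).

\bibitem[Col]{Col} R. F. Coleman, \emph{Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. 69 (1982).

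\bibitem[CDC]{CDC} D. Corwin, I. Dan-Cohen, \emph{The polylog quotient and the Goncharov quotient in computational Chabauty--Kim theory I}, Int. J. Number Theory 16 (2020).

\bibitem[DC]{DC} I. Dan-Cohen, \emph{Mixed Tate motives and the unit equation II}, Algebra Number Theory 14 (2020).

\bibitem[DCW]{DCW} I. Dan-Cohen, S. Wewers, \emph{Mixed Tate motives and the unit equation}, Int. Math. Res. Not. (2016).

\bibitem[Del]{Del} P. Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in: Galois groups over~$\Q$, Springer, 1989.

\bibitem[Dog]{Dog} N. Dogra, \emph{Unlikely intersections and the Chabauty--Kim method over number fields}, Math. Ann. 389 (2024).

\bibitem[FK]{FK} T. Fukaya, K. Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser.~2, 219 (2006).

\bibitem[Has]{Has} D. R. Hast, \emph{Functional transcendence for the unipotent Albanese map}, Algebra Number Theory 15 (2021).

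\bibitem[Kap]{Kap} I. Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. 1 (1950).

\bibitem[Kim05]{Kim05} M. Kim, \emph{The motivic fundamental group of $\mathbb P^1\smallsetminus\{0,1,\infty\}$ and the theorem of Siegel}, Invent. Math. 161 (2005).

\bibitem[Kim09]{Kim09} M. Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. Res. Inst. Math. Sci. 45 (2009).

\bibitem[Kim10]{Kim10} M. Kim, \emph{Massey products for elliptic curves of rank~1}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Kim12]{Kim12} M. Kim, \emph{Tangential localization for Selmer varieties}, Duke Math. J. 161 (2012).

\bibitem[KLL]{KLL} M. Kim, X. Li, M. L\"udtke, \emph{Nonabelian Chabauty for the thrice-punctured line over cyclotomic fields}, arXiv:2609.01128.

\bibitem[LL]{LL} X. Li, M. L\"udtke, \emph{Polylogarithmic Chabauty--Kim loci over number fields}, arXiv:2608.20615.

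\bibitem[Lud]{Lud} M. L\"udtke, \emph{The motivic Selmer scheme of the thrice-punctured line}, arXiv:2608.11509.

\bibitem[MR]{MR} J. C. McConnell, J. C. Robson, \emph{Noncommutative Noetherian rings}, Amer. Math. Soc., 2001.

\bibitem[NW]{NW} H. Nakamura, Z. Wojtkowiak, \emph{On explicit formulae for $l$-adic polylogarithms}, Proc. Sympos. Pure Math. 70 (2002).

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Zeh]{Zeh} S. Zehavi, \emph{The Chabauty--Kim dimension inequality via noncommutative Iwasawa theory}, arXiv:2611.18218.

\end{thebibliography}

\end{document}
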